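\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\al}{\alpha}
\newcommand{\del}{\delta}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{question}[thm]{Question}

\begin{document}

\title[On the approximate Schur lemma]{On the approximate Schur lemma\\ of Kazhdan and Yom Din}
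\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be an irreducible unitary representation of a reductive group over a local field. Must an operator which commutes with $\pi$ up to a uniformly small error be close to a scalar? We prove that this is so for $\GL_n$, with constant $n$, and that no constant independent of $n$ will do. We also show that the statement fails, whatever the constant, for the irreducible unitary unramified principal series of every $p$-adic group with a non-reduced root system, and for the generic supercuspidal representations of the odd unitary groups. For $p$-adic groups of rank one we determine exactly the representations for which it holds.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

While looking for an approximate form of Schur's lemma, Kazhdan and Yom Din asked whether a vector in a dual Banach space, which a group of isometries moves by at most $\del/10$, must lie within $\del$ of a fixed vector. The question is recorded in \cite{GM}, where the space $\Bcal(H)$ is singled out as the case that mattered to them.

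If $\pi$ is a unitary representation of a group $G$ on $H$ and $T\in\Bcal(H)$, write
$$
g\cdot T=\pi(g)T\pi(g)^{-1},\qquad \del(T)=\sup_{g\in G}\|g\cdot T-T\|.
$$
In the situation of Schur's lemma the fixed operators are the scalars, and the question takes the following form.

\begin{question}\label{q-main}
For an irreducible unitary representation $\pi$, let $s(\pi)\in[0,\infty]$ be the best constant in the inequality
$$
\dist(T,\C 1)\le s(\pi)\,\del(T),\qquad T\in\Bcal(H).
$$
Is $s(\pi)\le 10$? Is $s(\pi)$ at least finite?
\end{question}

We say that the \emph{approximate Schur lemma} holds for $\pi$ when $s(\pi)<\infty$. By homogeneity this is the same as the weaker form of the question, with an unspecified modulus, which is also found in \cite{GM}. Our subject is Question \ref{q-main} for reductive groups over local fields, the setting of the work of Kazhdan and Yom Din on tempered representations \cite{KY}.

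There is one easy case.

\begin{exa}\label{exa-amen}
Let $G$ be an amenable locally compact group, $\pi$ a continuous unitary representation, and $\Kcal\subset\Bcal(H)$ a nonempty bounded invariant set. The weak$^*$ closed convex hull of $\Kcal$ has the same diameter as $\Kcal$ and contains a fixed point. The orbit of $T$ has diameter $\del(T)$, so $s(\pi)\le1$ when $\pi$ is irreducible.
\end{exa}

For general dual Banach spaces Glasner gave a negative answer in \cite{GM}. In the appendix to that paper Monod gave a negative answer for $\Bcal(H)$, using the regular representation of a free group. The problem is closely tied to the existence of uniformly bounded representations which are not unitarizable, and it is now known that every non-amenable discrete group has such representations \cite{OAI}. These results concern discrete groups. They leave Question \ref{q-main} undecided for reductive groups, which have large amenable subgroups and well behaved irreducible representations. It turns out that here the answer depends on the root system.

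\medskip

Section \ref{sec-GL} contains the positive results. Over every local field the approximate Schur lemma holds for all irreducible unitary representations of $\GL_n$, with $s(\pi)\le n$ (Theorem \ref{thm-GL}). In characteristic zero it holds for $\SL_n$ as well, but $s(\pi)$ is unbounded already on the tempered dual of $\SL_2(\R)$.

In Section \ref{sec-inter} we describe a way to build almost invariant operators out of chains of projections. In Section \ref{sec-cusp} we obtain such chains from invariant measures of unipotent groups on flag varieties. For every unitary supercuspidal representation of $\GL_n$, $n\ge3$, this gives
$$
\tfrac12\log_3(n-1)\le s(\pi)\le n
$$
(Theorem \ref{thm-log}), so that neither $10$ nor any other absolute constant works. For every generic supercuspidal representation of a quasi-split unitary group in an odd number $\ge3$ of variables it gives $s(\pi)=\infty$ (Theorem \ref{thm-U}). These representations also have uniformly bounded Hilbert completions which are not unitarizable.

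Section \ref{sec-one} settles the finiteness question for $p$-adic groups of rank one: $s(\pi)<\infty$ if and only if the restriction of $\pi$ to a minimal parabolic subgroup is a finite sum of irreducible representations (Theorem \ref{thm-one}). We deduce that \emph{the approximate Schur lemma fails for every $p$-adic reductive group whose relative root system is not reduced}, and that it fails already for the irreducible unitary unramified principal series (Theorem \ref{thm-BC}). The general case of a reduced root system of higher rank is left open, see Question \ref{q-open}.

\medskip

Some of the ideas used here have a history. Controlling a representation through its restriction to a parabolic subgroup goes back to Kunze and Stein \cite{KS}, and the deep ingredient of Theorem \ref{thm-GL} is Kirillov's conjecture, proved by Bernstein \cite{Be} and Baruch \cite{Ba}. Disintegration over the dual of an abelian normal subgroup was applied to uniformly bounded representations in \cite{MO} and \cite{DV}. Our counterexamples, like Monod's, depend on the choice of a direction and change little when the direction is changed. On trees this principle is due to Pytlik and Szwarc \cite{PS} and to Bo\.zejko and Fendler \cite{BF}.

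Throughout, groups are locally compact and second countable, representations are continuous, and Hilbert spaces are separable. A $p$-adic field is a finite extension of $\mathbb{Q}_p$. Compact groups carry their Haar probability measure.

\section{The approximate Schur lemma for $\GL_n$}\label{sec-GL}

For the induction we need a version of $s(\pi)$ which makes sense for reducible representations.

\begin{defn}
For a unitary representation $\sigma$ of $G$ on $H$, let $c(\sigma)\in[0,\infty]$ be the least $c$ such that every nonempty bounded invariant set $\Kcal\subset\Bcal(H)$ lies in a closed ball of radius $c\cdot\diam\Kcal$ whose center is in the commutant $\sigma(G)'$. We say that $\sigma$ has \emph{finite length} if it is a finite direct sum of irreducible representations, or equivalently if $\dim\sigma(G)'<\infty$.
\end{defn}

Thus $s(\sigma)\le c(\sigma)$ for irreducible $\sigma$, and $c(\sigma)\le1$ for amenable $G$ by Example \ref{exa-amen}.

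\begin{lem}\label{lem-res}
Let $L$ be a closed subgroup of $G$.
\begin{enumerate}
\item If $\sigma|_L$ is irreducible, then $c(\sigma)\le c(\sigma|_L)$.
\item If $\sigma|_L$ has finite length and $c(\sigma|_L)<\infty$, then $c(\sigma)<\infty$.
\item Let $\tau$ be a unitary representation of $L$, and realize $\Ind_L^G\tau$ on $L^2(G/L)\otimes H_\tau$ by means of a Borel section. Then $\del(1\otimes T)\le\del(T)$ for $T\in\Bcal(H_\tau)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) is clear. For (2), let $\Kcal$ be invariant of diameter $d$ and put $c=c(\sigma|_L)$. Then $\Kcal$ lies within $cd$ of some $S\in\sigma(L)'$. It also lies within $cd$ of each $g\cdot S$, so $\del(S)\le 2cd$. On the finite dimensional space $\sigma(L)'$ the seminorms $\del$ and $\dist(\cdot,\sigma(G)')$ have the same kernel, hence they are equivalent, and (2) follows. For (3), note that $g\cdot(1\otimes T)$ is a decomposable operator all of whose values belong to the $L$-orbit of $T$.
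\end{proof}

Let $F$ be a local field and let $M_n\subset\GL_n(F)$ be the mirabolic subgroup, which consists of the matrices with last row $(0,\dots,0,1)$.

\begin{thm}[Bernstein \cite{Be}, Baruch \cite{Ba}]\label{thm-Kir}
Every irreducible unitary representation of $\GL_n(F)$ remains irreducible on $M_n$.
\end{thm}

\begin{lem}\label{lem-mir}
If $\sigma$ is a unitary representation of $M_n$ of finite length, then $c(\sigma)<\infty$. If $\sigma$ is irreducible, then $c(\sigma)\le n$.
\end{lem}

\begin{proof}
The group $M_1$ is trivial, so let $n\ge2$ and argue by induction. Write $M_n=\GL_{n-1}(F)\ltimes A$ with $A=F^{n-1}$. The nontrivial characters of $A$ form a single orbit, and one of them, say $\psi$, has stabilizer $M_{n-1}A$. By Mackey's theory \cite[Chapter 6]{Fo},
$$
\sigma=\sigma_0\oplus\Ind_{M_{n-1}A}^{M_n}(\tau\psi),
$$
where $\sigma_0$ and $\tau$ are representations of finite length of $\GL_{n-1}(F)$ and $M_{n-1}$, extended trivially to $A$. If $\sigma$ is irreducible, then one of them is irreducible and the other is zero. By Theorem \ref{thm-Kir}, Lemma \ref{lem-res} and the induction hypothesis, $c(\sigma_0)$ and $c(\tau)$ are bounded by some $c<\infty$. In the irreducible case we can take $c=n-1$.

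Let $\Kcal$ be a nonempty invariant set of diameter $d<\infty$. We may assume that it is convex and weak$^*$ closed. The set of $A$-fixed points of $\Kcal$ is nonempty, convex and closed, and it is $M_n$-invariant because $A$ is normal. An element $T$ of this set commutes with the spectral measure of $A$. Hence $T=T_0\oplus T_1$, where $T_1$ is multiplication by a bounded measurable function
$$
t\colon M_n\to\Bcal(H_\tau),\qquad t(xh)=\tau(h)^{-1}t(x)\tau(h)\quad(h\in M_{n-1}A).
$$
The group $M_n$ acts on such functions by left translation. Replacing $T$ by $\int\phi(g)\,g\cdot T\,dg$, with $\phi\in C_c(M_n)$ a probability density, we may assume that $t$ is norm continuous. Then
$$
\sup_x\|t(g^{-1}x)-t(x)\|=\|g\cdot T_1-T_1\|\le d\qquad(g\in M_n).
$$
So the range of $t$ is an $M_{n-1}$-invariant set of diameter at most $d$, and it lies within $cd$ of some $S_1\in\tau(M_{n-1})'$. Likewise $T_0$ is within $cd$ of an operator $S_0$ commuting with $\sigma_0$. The direct sum of $S_0$ and of multiplication by the constant function $S_1$ commutes with $\sigma$ and is within $cd$ of $T$. It is therefore within $(c+1)d$ of every element of $\Kcal$.
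\end{proof}

\begin{thm}\label{thm-GL}
Let $F$ be a local field.
\begin{enumerate}
\item For every irreducible unitary representation $\pi$ of $\GL_n(F)$ we have $s(\pi)\le n$.
\item If $F$ has characteristic zero, then $s(\pi)<\infty$ for every irreducible unitary representation $\pi$ of $\SL_n(F)$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Theorem \ref{thm-Kir} and Lemmas \ref{lem-res} and \ref{lem-mir}. These also show that $c(\Pi)<\infty$ for every representation $\Pi$ of $\GL_n(F)$ of finite length.

For (2), extend $\pi$ to $L=F^\times\SL_n(F)$, letting $F^\times$ act by a unitary character. Since $L$ is normal of finite index, $\Pi=\Ind_L^{\GL_n(F)}\pi$ has finite length. By Lemma \ref{lem-res}(3), the operator $1\otimes T$ is within $c(\Pi)\del(T)$ of an operator $S$ commuting with $\Pi$. Now compress both operators to the fiber over the trivial coset. The first becomes $T$, and the second commutes with $\pi$, so it is a scalar.
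\end{proof}

The constant in (2) must depend on $\pi$.

\begin{exa}
Let $\pi_t$, $t\in\R$, be the odd unitary principal series of $\SL_2(\R)$. It is irreducible for $t\ne0$ and reducible for $t=0$. Kunze and Stein \cite{KS} realize these representations on one Hilbert space, in such a way that $t\mapsto\pi_t(g)$ extends analytically to a complex neighborhood of $0$, with a bound independent of $g$. By Cauchy's estimate, $\sup_g\|\pi_t(g)-\pi_0(g)\|\le C|t|$ for small $t$. A nontrivial projection $T$ commuting with $\pi_0$ is at distance $1/2$ from the scalars, and with respect to $\pi_t$ it has $\del(T)\le2C|t|$. Hence $s(\pi_t)\ge1/(4C|t|)$.
\end{exa}

\section{Interlacing projections}\label{sec-inter}

In this section $(\pi,H)$ is an irreducible subrepresentation of a unitary representation of $G$ on a possibly larger space $\Hcal$. All projections are orthogonal. The idea is to add up many projections, each of which is nearly contained in every translate of the preceding one.

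\begin{lem}\label{lem-chain}
Let $0<\ep<1$ and let $E_1,\dots,E_m$ be projections on $\Hcal$ such that
$$
\|(1-g\cdot E_i)E_{i+1}\|\le\ep\qquad(g\in G,\ 1\le i<m).
$$
Suppose that $H$ contains unit vectors $u,w$ with $E_iu=u$ and $\|E_iw\|\le\ep$ for all $i$. Then
$$
s(\pi)\ge\frac{m(1-\ep^2)}{2(1+3m\ep)}.
$$
\end{lem}

\begin{proof}
Taking adjoints in the hypothesis, we get $\|E_{i+1}f\|\le\|(g\cdot E_i)f\|+\ep$ for every unit vector $f$. On squaring this becomes
\begin{equation}\label{eq-order}
E_{i+1}\le g\cdot E_i+3\ep .
\end{equation}
Thus $S=\sum_iE_i$ satisfies $S\le g\cdot S+1+3m\ep$ for all $g$. Using this for $g$ and for $g^{-1}$ we find $\del(S)\le1+3m\ep$. The compression $T$ of $S$ to $H$ obeys the same bound. Since $\langle Tu,u\rangle=m$ and $\langle Tw,w\rangle\le m\ep^2$, we have $\dist(T,\C1)\ge m(1-\ep^2)/2$.
\end{proof}

Assume now that $G$ is totally disconnected and that $\pi$ is admissible, that is, every open subgroup has a finite dimensional space of fixed vectors. For reductive groups over non-Archimedean local fields this is automatic \cite{Be74}. The space $V\subset H$ of smooth vectors is then an irreducible $G$-module, and it has only one invariant inner product up to a factor.

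\begin{defn}\label{def-seq}
An \emph{interlacing sequence} for $\pi$ is a decreasing sequence of projections $E_R$ on $\Hcal$ such that
\begin{enumerate}
\item $\lim_{R\to\infty}\sup_{g\in G}\|(1-g\cdot E_r)E_R\|=0$ for every $r$;
\item $E_R\to0$ strongly;
\item each $E_R$ fixes a nonzero vector of $V$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem-seq}
If $\pi$ has an interlacing sequence, then $s(\pi)=\infty$. Moreover, for every $b>1$ the module $V$ has a Hilbert completion on which $G$ acts by operators of norm at most $b$, and which is not similar to a unitary representation.
\end{lem}

\begin{proof}
Passing to subsequences we can apply Lemma \ref{lem-chain} with any $m$ and any $\ep$. This proves the first assertion.

Fix $0\ne w\in V$ and pass to a subsequence with $\|E_jw\|\le2^{-j}$ and $\|(1-g\cdot E_j)E_{j+1}\|\le2^{-j}$ for all $j\ge1$ and all $g$. Put $q(v)=\sum_{j\ge1}\|E_jv\|^2$. By \eqref{eq-order},
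$$
q(\pi(g)v)\le q(v)+4\|v\|^2 .
$$
The translates of $w$ span $V$, so $q$ is finite on $V$. For $t>0$ the Hilbert norm $(\|v\|^2+tq(v))^{1/2}$ gives every $\pi(g)$ norm at most $(1+4t)^{1/2}$. By condition (3), $q$ is unbounded on the unit sphere of $V$. So the new norm is not equivalent to an invariant Hilbert norm.
\end{proof}

\section{Lower bounds for supercuspidal representations}\label{sec-cusp}

Let $G$ be unimodular and totally disconnected, and suppose that $G=PK$ with $P$ a closed subgroup and $K$ a compact open subgroup. Denote by $o$ the base point of the compact space $G/P$. Let $\Zcal$ be the set of closed noncompact normal subgroups $Z$ of $P$ in which every compact subset is contained in a compact subgroup. In our applications these are unipotent groups. For $Z\in\Zcal$ and $\zeta=go$ put $Z(\zeta)=gZg^{-1}$.

\begin{defn}
For $Z',Z\in\Zcal$ we write $Z'\prec Z$ if every $Z$-invariant probability measure on $G/P$ is supported in the closed set
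$$
\{\zeta\in G/P: Z'(\zeta)\subset Z\}.
$$
The point mass at $o$ shows that this implies $Z'\subset Z$.
\end{defn}

\begin{thm}\label{thm-crit}
Let $\pi$ be an irreducible admissible unitary representation of $G$ whose smooth matrix coefficients have compact support.
\begin{enumerate}
\item If $Z_1\prec Z_2\prec\dots\prec Z_m$ and $V$ carries a nonzero $Z_m$-invariant linear functional, then $s(\pi)\ge m/2$.
\item If $Z\prec Z$ and $V$ carries a nonzero $Z$-invariant linear functional, then $\pi$ has an interlacing sequence.
\end{enumerate}
\end{thm}

We first construct the projections. Choose an open normal subgroup $J$ of $K$ which fixes a nonzero vector $v_0$. By the orthogonality relations the map
$$
v\mapsto f_v,\qquad f_v(x)=\langle v,\pi(x)v_0\rangle,
$$
is a multiple of an isometry. It identifies $\pi$ with a subrepresentation of $\Hcal=L^2(G/J)$, on which $G$ acts by left translations.

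For $Z\in\Zcal$ let $\Ccal(Z)$ be the set of compact subgroups of $Z$ normalized by $P\cap K$. Every compact subset of $Z$ lies in a member of $\Ccal(Z)$, namely the closed subgroup generated by its $(P\cap K)$-conjugates. In particular $\Ccal(Z)$ is directed and has a cofinal increasing sequence. For $C\in\Ccal(Z)$ and $k\in K$, the group $C(ko)=kCk^{-1}$ depends only on the point $ko$. Define
$$
(E_Cf)(x)=\int_{C(x^{-1}o)}f(xc)\,dc .
$$
For $p\in P$, $k\in K$ and $g\in G$ this gives
\begin{equation}\label{eq-E}
(E_Cf)(pk)=\int_Cf(pck)\,dc,\qquad
((g\cdot E_C)f)(pk)=\int_{C(p^{-1}go)}f(pck)\,dc .
\end{equation}
We have $\|f\|^2=\int_P\int_K|f(pk)|^2\,dk\,dp$ for a left Haar measure $dp$, and this measure is right invariant under compact subgroups. So $E_C$ is the restriction to $L^2(G)\subset L^2(P\times K)$ of the projection onto the functions which are right $C$-invariant in the first variable. It commutes with right translations by $K$, hence it is a projection on $\Hcal$. As $C$ increases the $E_C$ decrease. They tend strongly to $0$, because no nonzero function in $L^2(P)$ is right invariant under the closed noncompact group $Z$.

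\begin{lem}\label{lem-key}
Let $Z'\prec Z$, $C'\in\Ccal(Z')$ and $\ep>0$. For all sufficiently large $C\in\Ccal(Z)$,
$$
\|(1-g\cdot E_{C'})E_C\|\le\ep\qquad\text{for every } g\in G.
$$
\end{lem}

\begin{proof}
The set $\Omega=\bigcup_{k\in K}kC'k^{-1}$ is compact. Choose an open subgroup $J'\subset J$ with $c^{-1}J'c\subset J$ for all $c\in\Omega$. Let $Y=\{\zeta:Z'(\zeta)\subset Z\}$ and let $U=J'Y$, an open neighborhood of $Y$. For $\zeta\in Y$ we have $C'(\zeta)\subset\Omega\cap Z$. Since $jcj^{-1}\in cJ$ for $j\in J'$ and $c\in\Omega$, it follows that
\begin{equation}\label{eq-U}
C'(\zeta)\subset(\Omega\cap Z)J\qquad(\zeta\in U).
\end{equation}

For all large $C$ we have $\Omega\cap Z\subset C$ and
\begin{equation}\label{eq-most}
\int_C1_U(c^{-1}\zeta)\,dc\ge1-\ep^2\qquad\text{for every }\zeta\in G/P.
\end{equation}
Indeed, otherwise there are orbit measures of arbitrarily large groups $C$ which give mass more than $\ep^2$ to the closed complement of $U$. A weak$^*$ cluster point of these measures is $Z$-invariant and is not supported in $Y$.

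Fix such a $C$, let $f=E_Cf\in\Hcal$, and put
$$
h=(1-g\cdot E_{C'})f,\qquad B=\{p\in P:p^{-1}go\notin U\}.
$$
For $z\in C$ and $j\in J$ we have $f(pzjk)=f(pzk)=f(pk)$, because $J$ is normal in $K$. Hence \eqref{eq-E} and \eqref{eq-U} show that $h(pk)=0$ whenever $p\notin B$. Next, by the $C$-invariance of $f$ and by \eqref{eq-most},
$$
\int_B\int_K|f(pk)|^2\,dk\,dp
=\int_P\Big(\int_C1_B(pc)\,dc\Big)\int_K|f(pk)|^2\,dk\,dp\le\ep^2\|f\|^2 .
$$
As $1-g\cdot E_{C'}$ is a projection, we conclude that $\|h\|^2=\langle h,f\rangle\le\ep\|h\|\,\|f\|$.
\end{proof}

\begin{lem}\label{lem-deep}
Suppose that $V$ carries a nonzero $Z$-invariant functional $\ell$, and let $C_1,\dots,C_m\in\Ccal(Z)$. Then there is a nonzero $u\in V$ with $E_{C_i}f_u=f_u$ for all $i$.
\end{lem}

\begin{proof}
Take $v\in V$ with $\ell(v)\ne0$. The support of $f_v$ is contained in $DK$ for some compact set $D=D(P\cap K)\subset P$. Let $L$ be a compact subgroup of $Z$ which contains $dC_id^{-1}$ for all $d\in D$ and all $i$, and put $u=\int_L\pi(l)v\,dl$. This is a finite average, so $u\in V$ and $\ell(u)=\ell(v)\ne0$.

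The function $f_u$ is left $L$-invariant, and $f_u(pk)=0$ for $p\in P\setminus LD$. If $p\in Ld$ with $d\in D$, and $c\in C_i$, then $pc\in Ld$ and so $f_u(pck)=f_u(pk)$. This also shows that $P\setminus LD$ is right $C_i$-invariant, and there both sides vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-crit}]
(1) Fix $0<\ep<1$ and a unit vector $w\in H$. Using Lemma \ref{lem-key}, choose successively $C_i\in\Ccal(Z_i)$ so large that $\|E_{C_i}w\|\le\ep$ and $\|(1-g\cdot E_{C_i})E_{C_{i+1}}\|\le\ep$ for all $g$. All the $C_i$ belong to $\Ccal(Z_m)$, so Lemma \ref{lem-deep} provides a common fixed vector in $H$. Apply Lemma \ref{lem-chain} and let $\ep\to0$.

(2) By the same two lemmas, any cofinal increasing sequence in $\Ccal(Z)$ yields an interlacing sequence.
\end{proof}

To verify the relation $\prec$ we use a standard property of unipotent flows. From now on $F$ is non-Archimedean.

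\begin{lem}\label{lem-flow}
Let $X$ be an endomorphism of a finite dimensional vector space over a finite extension of $F$, with $X^2=0$. If a probability measure on a variety of flags is invariant under the group $u(t)=1+tX$, $t\in F$, then it is supported on $X$-invariant flags.
\end{lem}

\begin{proof}
The Pl\"ucker coordinates of $u(t)\zeta$ are polynomials in $t$. Hence $u(t)\zeta$ has a limit as $|t|\to\infty$, and this limit is fixed by the group. By dominated convergence an invariant measure is equal to its image under the limit map.
\end{proof}

\begin{thm}\label{thm-log}
Let $n\ge3$ and let $\pi$ be an irreducible unitary supercuspidal representation of $\GL_n(F)$. Then
$$
\tfrac12\log_3(n-1)\le s(\pi)\le n .
$$
\end{thm}

\begin{proof}
Only the lower bound is left. Twisting by a unitary character does not change $s(\pi)$. So we may regard $\pi$ as a representation of $G=\GL_n(F)/\varpi^{\Z}$, where $\varpi$ is a uniformizer, and then its smooth coefficients have compact support. Let $P$ and $K$ be the images of the upper triangular group and of the standard maximal compact subgroup.

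Let $(W_i)$ be the standard flag. We extend all complete flags by $0$ for $i\le0$ and by $F^n$ for $i\ge n$. For $1\le d\le n-2$ put
$$
N_d=\{1+X: XW_i\subset W_{i-d-1}\text{ for all }i\}\in\Zcal .
$$
We claim that $N_{3d}\prec N_d$ whenever $3d\le n-2$.

By Lemma \ref{lem-flow}, an $N_d$-invariant measure is supported on flags $\zeta=(W'_a)$ which are invariant under the matrix units $X_{ki}$ with $i-k>d$. Take such a flag, let $1\le a\le n$, and let $i$ be least with $W'_a\subset W_i$. Some vector of $W'_a$ has nonzero $i$-th coordinate. Applying the $X_{ki}$ to it we get $W_{i-d-1}\subsetneq W'_a$, so $i\le a+d$. If $i=a$ then $W'_a=W_a$, and if $i>a$ then $W'_a\supset W_{a-d}$. In all cases
$$
W_{a-d}\subset W'_a\subset W_{a+d}.
$$
Now if $1+X\in N_{3d}(\zeta)$, then
$$
XW_i\subset XW'_{i+d}\subset W'_{i-2d-1}\subset W_{i-d-1},
$$
so $1+X\in N_d$. This proves the claim.

With $m=\lceil\log_3(n-1)\rceil$ we have $3^{m-1}\le n-2$, and we obtain a chain $N_{3^{m-1}}\prec\dots\prec N_3\prec N_1$ with $m$ terms. By a theorem of Gelfand and Kazhdan, a supercuspidal representation of $\GL_n(F)$ has a nonzero Whittaker functional (see \cite[\S5]{BZ}). This functional is $N_1$-invariant, and Theorem \ref{thm-crit}(1) applies.
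\end{proof}

In the next case a single group can be repeated forever. Let $F'/F$ be a separable quadratic extension. Let $W$ be a Hermitian space over $F'$ of dimension $2n+1$ and Witt index $n\ge1$, and let $G=U(W)$. Recall that a representation is \emph{generic} if it has a nonzero Whittaker functional.

\begin{thm}\label{thm-U}
Every generic irreducible supercuspidal representation $\pi$ of $U(W)$ has $s(\pi)=\infty$. It also has uniformly bounded Hilbert completions which are not unitarizable.
\end{thm}

\begin{proof}
The center of $G$ is compact, so $\pi$ is unitary and its smooth coefficients have compact support. Let $P$ be the stabilizer of a maximal isotropic subspace $X$ and let $K$ be a special maximal compact subgroup. Then $G=PK$, and $G/P$ is the variety of maximal isotropic subspaces.

Let $Z$ be the pointwise stabilizer of $X^\perp$. For $z\in Z$ we have $(z-1)W\subset X\subset X^\perp$. Thus $Z$ is an abelian unipotent normal subgroup of $P$. Choose $0\ne\theta\in F'$ of trace zero. For each $x\in X$ the group $Z$ contains the transvections
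$$
v\mapsto v+t\theta\langle v,x\rangle x\qquad(t\in F).
$$
If they preserve $X'\in G/P$, then $x\in X'$ or $x\perp X'$. In the second case too $x\in X'$, since $x$ is isotropic and $X'$ is maximal. By Lemma \ref{lem-flow}, the only $Z$-invariant probability measure on $G/P$ is the point mass at $X$. Hence $Z\prec Z$.

In the usual notation for the root system $BC_n$, the roots occurring in $Z$ are $e_i+e_j$ and $2e_i$. None of them is simple, so a Whittaker functional is $Z$-invariant. Apply Theorem \ref{thm-crit}(2) and Lemma \ref{lem-seq}.
\end{proof}

\begin{rmk}
Here are examples, for $F'/F$ unramified and residue field $\mathbb{F}_q$. The finite group $U_{2n+1}(\mathbb{F}_q)$ has a cyclic anisotropic maximal torus of order $q^{2n+1}+1$. A faithful character of this torus defines an irreducible, cuspidal and generic representation \cite[\S\S7, 8, 10]{DL}. Inflate it to a hyperspecial subgroup of $G$ and induce compactly. The result is irreducible and supercuspidal \cite[\S6]{MP}, and a Whittaker functional is obtained by integrating that of the finite group.
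\end{rmk}

\section{Groups of rank one and non-reduced root systems}\label{sec-one}

Let $F$ be a $p$-adic field and let $G$ be the group of $F$-points of a connected almost $F$-simple group of $F$-rank one. Let $P=MN$ be a minimal parabolic subgroup and let $A\subset M$ be the maximal split torus. The Lie algebra of $N$ is $\g_\al\oplus\g_{2\al}$. Put $Z=\exp\g_{2\al}$ if $\g_{2\al}\ne0$, and $Z=N$ otherwise. In both cases $Z$ is central in $N$ and normal in $P$. We write $V_Z$ for the space of $Z$-coinvariants of a smooth module $V$. The functor $V\mapsto V_Z$ is exact, since $Z$ is an increasing union of compact open subgroups.

\begin{thm}\label{thm-one}
For an irreducible unitary representation $\pi$ of $G$, with space of smooth vectors $V$, the following are equivalent.
\begin{enumerate}
\item $s(\pi)<\infty$.
\item $\dim V_Z<\infty$.
\item $\pi|_P$ has finite length.
\end{enumerate}
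When they fail, $\pi$ has an interlacing sequence.
\end{thm}

\begin{rmk}
If $\g_{2\al}=0$, then $V_Z$ is the Jacquet module, which is finite dimensional. So the approximate Schur lemma holds for every $\pi$.

If $\g_{2\al}\ne0$, it holds exactly when $\pi$ is not generic. Indeed, the $A$-translates of a Whittaker functional span an infinite dimensional space of $Z$-invariant functionals. If there is no Whittaker functional, then $N$ acts trivially on $V_Z$ (see \cite{BZ}), and $V_Z$ is again the Jacquet module.

For the real groups $\mathrm{Spin}(n,1)$ condition (3) always holds \cite{LOY}, and so $s(\pi)<\infty$ by Lemma \ref{lem-res}(2).
\end{rmk}

We may assume that $\pi$ is infinite dimensional. Its matrix coefficients then vanish at infinity \cite{HM}. In general $\pi$ does not embed in $L^2(G)$, so we decompose $H$ itself along the Bruhat--Tits tree.

The tree is locally finite, the vertex stabilizers $G_x$ are compact and open, and the space of ends is $G/P$. Let $\eta$ be the end fixed by $P$. For a vertex $x$ let $x^+$ be its neighbor towards $\eta$, and fix an integer valued \emph{level} function with $h(x^+)=h(x)+1$. The group $N$ preserves $h$ and is transitive on the ends other than $\eta$. It is therefore transitive on each level.

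Choose $a\in A$ which raises levels by some $l>0$. Conjugation by $a^{-1}$ contracts $N$. As $Z$ is central in $N$, the group $Z_k=Z\cap G_x$ depends only on $k=h(x)$. The $Z_k$ are compact and increase to $Z$, and $aZ_ka^{-1}=Z_{k+l}$. Hence $Z_{k+l}\ne Z_k$, and
\begin{equation}\label{eq-index}
[Z_{k+R}:Z_k]\ge2^{\lfloor R/l\rfloor}\qquad(k\in\Z,\ R\ge0).
\end{equation}

We use the compact open subgroups $U_x\subset G_x$ of Schneider and Stuhler \cite[I.2, I.3]{SS}; see also \cite[\S2]{MS}. They satisfy $gU_xg^{-1}=U_{gx}$ and can be taken arbitrarily small. The projections $e_x$ onto the $U_x$-fixed vectors have two further properties: $e_x$ and $e_y$ commute when $x,y$ are adjacent, and
\begin{equation}\label{eq-SS}
e_xe_ye_z=e_xe_z\quad\text{if $y$ is the neighbor of $x$ on the path from $x$ to $z$}.
\end{equation}
We take the $U_x$ so small that $e_x\ne0$. The $e_x$ have finite and bounded rank, and $V=\sum_xe_xH$. Define projections
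$$
q_x=e_x(1-e_{x^+}),
$$
and let $V_0$ be the algebraic sum of the spaces $q_xH$. Note that $p\cdot q_x=q_{px}$ for $p\in P$.

\begin{lem}\label{lem-wave}
The space $H$ is the orthogonal direct sum of the spaces $q_xH$, and $\dim V/V_0<\infty$.
\end{lem}

\begin{proof}
Let $x\ne y$. After exchanging them if necessary, the path from $x$ to $y$ begins with the edge from $x$ to $x^+$. Then $q_xe_y=0$ by \eqref{eq-SS}, and so $q_xq_y=0$.

If $v\in e_xH$, then $v-q_xv=e_{x^+}v$. By iteration, for every $z$ on the ray from $x$ to $\eta$ there is $v_z\in e_zH$ with $v-v_z\in V_0$ and $\|v_z\|\le\|v\|$. Finitely many rays to $\eta$ always have a vertex in common. Hence $\dim V/V_0$ is at most the largest rank of an $e_z$.

Finally, if $u\perp V_0$, then $|\langle v,u\rangle|=|\langle v_z,u\rangle|\le\|v\|\,\|e_zu\|$. This tends to $0$ as $z\to\eta$, because the $e_z$ are translates of finitely many projections of finite rank and matrix coefficients vanish at infinity. So $u\perp V$ and $u=0$.
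\end{proof}

\begin{lem}\label{lem-coinv}
We have $\dim V_Z=\infty$ if and only if some $q_xH$ contains a nonzero vector fixed by $Z_{h(x)}$.
\end{lem}

\begin{proof}
By exactness and Lemma \ref{lem-wave} we may replace $V$ by $V_0$. The space $(V_0)_Z$ is the direct sum, over representatives $x$ of the $Z$-orbits of vertices, of the spaces of $Z_{h(x)}$-fixed vectors in $q_xH$. If the summand at $x$ is nonzero, then so are those at the vertices $a^ix$, and these lie in distinct orbits.
\end{proof}

\begin{lem}\label{lem-tree}
If $\dim V_Z=\infty$, then $\pi$ has an interlacing sequence.
\end{lem}

\begin{proof}
Let $Q_k=\sum_{h(x)=k}q_x$. This projection commutes with $N$. Writing $[L]$ for the projection onto the vectors fixed by a compact group $L$, put
$$
E_R=\sum_{k\in\Z}[Z_{k+R}]\,Q_k\qquad(R\ge0).
$$
This is a decreasing sequence of projections on $H$ which commute with $P$.

Let $v\in q_xH$ and $k=h(x)$. Then $E_Rv$ is the average of the mutually orthogonal vectors $\pi(z)[Z_k]v$, $z\in Z_{k+R}/Z_k$. Hence $E_Rv\in V$ and
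$$
\|E_Rv\|^2=\frac{\|[Z_k]v\|^2}{[Z_{k+R}:Z_k]} .
$$
Together with \eqref{eq-index} and Lemma \ref{lem-coinv}, this gives conditions (2) and (3) of Definition \ref{def-seq}.

For condition (1), fix $r$. For a vertex $y$ let $H_y$ be the sum of the $q_xH$ over those $x$ from which $y$ is reached in $r$ steps towards $\eta$. Then $H=\bigoplus_yH_y$, the space $H_y$ is invariant under $Z\cap G_y$, and $E_r$ acts on it as $[Z\cap G_y]$. The projection $g\cdot E_r$ has the same description, with $\eta$ and $Z$ replaced by $g\eta$ and $gZg^{-1}$.

Let $J_y$ be the open subgroup of $G_y$ which acts trivially on the finite dimensional space $\sum_{d(x,y)\le r}e_xH$. Its orbits on the compact space of ends are open. There are finitely many $G$-orbits of vertices. So we can choose $D\ge1$, independent of $y$, such that two ends lie in the same $J_y$-orbit whenever the rays to them from $y$ share their first $D$ edges.

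Let $g\in G$ and $R\ge r$. If $g\eta=\eta$, then $(1-g\cdot E_r)E_R=0$. Otherwise call a vertex \emph{bad} if its distance from the line joining $\eta$ and $g\eta$ is less than $D$. This line meets each level exactly once, and a bad vertex is within $2D$ of the point of the line on its own level. So each level contains at most $b$ bad vertices, with $b$ independent of $g$.

Suppose that $y$ is not bad. Then the two ends define the same space $H_y$. Moreover $g\eta=j\eta$ for some $j\in J_y$, and so $gZg^{-1}\cap G_y=j(Z\cap G_y)j^{-1}$. Since $j$ acts trivially on $H_y$, the projections $g\cdot E_r$ and $E_r$ agree on $H_y$.

Now let $f=E_Rf$ and write $f=\sum_yf_y$ with $f_y\in H_y$. Each $f_y$ is fixed by $E_r$. By what we have just seen,
$$
\|(1-g\cdot E_r)f\|^2\le\sum_{y\text{ bad}}\|f_y\|^2 .
$$
The vector $\sum_{h(y)=k}f_y=Q_{k-r}f$ is fixed by $Z_{k+R-r}$. This group permutes the spaces $H_y$ of level $k$ in orbits of size $[Z_{k+R-r}:Z_k]$, and $\|f_y\|$ is constant on each orbit. By \eqref{eq-index},
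$$
\sum_{y\text{ bad}}\|f_y\|^2\le b\,2^{-\lfloor(R-r)/l\rfloor}\sum_k\|Q_{k-r}f\|^2
=b\,2^{-\lfloor(R-r)/l\rfloor}\|f\|^2 .
$$
This proves condition (1).
\end{proof}

The opposite case is an application of Mackey's theory, and we give its proof in Section \ref{App}.

\begin{lem}\label{lem-finite}
If $\dim V_Z<\infty$, then $\pi|_P$ has finite length.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm-one}]
Lemmas \ref{lem-tree} and \ref{lem-seq} give the last assertion and show that (1) implies (2). Lemma \ref{lem-finite} shows that (2) implies (3). The group $P$ is amenable, so (3) implies (1) by Example \ref{exa-amen} and Lemma \ref{lem-res}(2).
\end{proof}

The failure in rank one propagates to higher rank by induction.

\begin{thm}\label{thm-BC}
Let $G$ be a connected reductive group over a $p$-adic field whose relative root system is not reduced. Let $\pi$ be unitarily induced from an unramified unitary character $\chi$ of a minimal Levi subgroup $M$. If $\pi$ is irreducible, then $s(\pi)=\infty$. In particular $G$ has irreducible tempered representations for which the approximate Schur lemma is false.
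\end{thm}

\begin{proof}
Choose a simple root $\al$ such that $2\al$ is a root. Let $Q$ be the corresponding standard parabolic subgroup, with Levi factor $L\supset M$ of semisimple rank one. Let $\bar L$ be the isotropic simple factor of the adjoint group of $L$, with minimal parabolic subgroup $\bar M\bar N$. It has rank one, and its subgroup $\bar Z=\exp\g_{2\al}$ is a proper algebraic subgroup of $\bar N$.

The rational characters of $\bar M$ and of $L$ generate a subgroup of finite index among the rational characters of $M$. Hence $\chi$ is the product of unramified unitary characters $\bar\chi$ of $\bar M$ and $\omega$ of $L$. Let $\sigma$ be the principal series of $\bar L$ attached to $\bar\chi$. Regarding it as a representation of $L$ and inducing in stages, we get $\pi=\Ind_Q^G(\sigma\otimes\omega)$. In particular $\sigma$ is irreducible.

The smooth vectors of $\sigma$ supported in the open Bruhat cell form the $\bar N$-module $C_c^\infty(\bar N)$. Its space of $\bar Z$-coinvariants is $C_c^\infty(\bar N/\bar Z)$, which is infinite dimensional. By exactness and Theorem \ref{thm-one}, $s(\sigma)=\infty$. The map $T\mapsto1\otimes T$ preserves the distance to the scalars, and by Lemma \ref{lem-res}(3) it does not increase $\del$. So $s(\pi)=\infty$.

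Finally, $\pi$ is tempered, and it is irreducible whenever $\chi$ has trivial stabilizer in the Weyl group \cite[Theorem 6.6.1]{Ca}.
\end{proof}

Theorems \ref{thm-GL} and \ref{thm-one} suggest that double roots may be the only obstruction, but we have not proved this.

\begin{question}\label{q-open}
Let $G$ be a reductive group with a reduced relative root system. Is $s(\pi)$ finite for every irreducible unitary representation $\pi$? For $\GL_n$, where between $\log n$ and $n$ does the growth of $\sup_\pi s(\pi)$ lie?
\end{question}

\section{Appendix: A proof of Lemma \ref{lem-finite}}\label{App}

We keep the rank one notation of Section \ref{sec-one}. Write $Z=\exp\g_\beta$, where $\beta$ is $\al$ or $2\al$. Fix a nontrivial character $\psi$ of $F$ and let $\kappa$ be the Killing form. The characters of $Z$ are given by
$$
\chi_Y(\exp X)=\psi(\kappa(X,Y)),\qquad Y\in\g_{-\beta}.
$$

By the Jacobson--Morozov theorem, a nonzero $Y\in\g_{-\beta}$ belongs to an $\mathfrak{sl}_2$-triple whose semisimple element lies in $\g_0$. This element is tangent to a split torus commuting with $A$, so it lies in the Lie algebra of $A$, and $\beta$ takes the value $2$ on it. The representation theory of $\mathfrak{sl}_2$ now gives two facts.

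First, $[\g_0,Y]=\g_{-\beta}$. So the $P$-orbits in $\hat Z\setminus\{1\}$ are open. There are finitely many of them, because the element $a$ acts on $\g_{-\beta}$ by a scalar of absolute value different from $1$, and hence a compact set meets every orbit.

Second, if $\beta=2\al$, then $\operatorname{ad}Y\colon\g_\al\to\g_{-\al}$ is bijective. So the alternating form $\kappa([\cdot,\cdot],Y)$ on $\g_\al$ is nondegenerate. By the Stone--von Neumann theorem, every unitary representation of $N$ on which $Z$ acts by a character $\chi\ne1$ is a multiple of one irreducible admissible representation $\omega_\chi$. If $\beta=\al$ the same is true, with $\omega_\chi=\chi$.

Choose vertices $x_k$ of level $k$ on the axis of $a$. Put $N_k=N\cap G_{x_k}$ and let $\tau_k$ be the finite dimensional representation of $N_k$ on $q_{x_k}H$. By Lemma \ref{lem-wave},
$$
\pi|_N=\bigoplus_{k\in\Z}\Ind_{N_k}^N\tau_k .
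$$
Let $\tau_k^\chi$ be the part of $\tau_k$ on which $Z_k$ acts by $\chi$, extended to $ZN_k$ by letting $Z$ act by $\chi$. Inducing first to $ZN_k$ and applying the Fourier transform on $Z$, we obtain
$$
\pi|_N=\int_{\hat Z}^\oplus\rho_\chi\,d\chi,\qquad
\rho_\chi=\bigoplus_{k\in\Z}\Ind_{ZN_k}^N\tau_k^\chi .
$$

Fix $\chi\ne1$ and suppose that $\tau_k^\chi\ne0$. Then $\chi$ is nontrivial on $Z_k$, by the hypothesis and Lemma \ref{lem-coinv}. Also $\chi$ is trivial on $Z\cap U_{x_k}$. The first group shrinks to $\{1\}$ as $k\to-\infty$, and the second exhausts $Z$ as $k\to+\infty$. So only finitely many $k$ contribute to $\rho_\chi$.

An intertwiner from the $k$-th summand to $\omega_\chi$ is determined by its restriction to $\tau_k^\chi$. This restriction takes values in the finite dimensional space of vectors fixed by $N\cap U_{x_k}$. Hence $\rho_\chi$ is a finite multiple of $\omega_\chi$.

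The spectral measure of $\pi|_Z$ is absolutely continuous, so it is carried by the finitely many open $P$-orbits. Let $\chi_i$ represent these orbits and let $P_i\supset N$ be their stabilizers. By the imprimitivity theorem \cite[Chapter 6]{Fo},
$$
\pi|_P=\bigoplus_i\Ind_{P_i}^P\sigma_i,\qquad \pi(P)'\cong\bigoplus_i\sigma_i(P_i)',
$$
where $Z$ acts on $\sigma_i$ by $\chi_i$. Restricted to $N$, the $i$-th summand is a direct integral, over the orbit of $\chi_i$, of conjugates of $\sigma_i|_N$. By the uniqueness of the disintegration over $\hat Z$, the representation $\sigma_i|_N$ is conjugate to some $\rho_\chi$ with $\chi\ne1$. It therefore has a finite dimensional commutant, and so $\dim\pi(P)'<\infty$. \qed

\end{document}
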